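\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\textsc{CellCount}}

\title{Annotations for Sparse Streams Beyond Low-Degree Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an annotated data stream, a verifier with little memory receives a one-way proof from an untrusted prover. Chakrabarti, Cormode, Goyal and Thaler showed that if only $m$ items end with non-zero frequency, then a fixed frequency moment $F_k$ can be verified with space about $c_v$ and annotation about $m c_v^{-1/2}$. Their scheme relies on the low degree of $x^k$. It stops being sublinear at $k=m^{1/5}$, and does not apply to quantities such as the maximum frequency.

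We remove the degree restriction. Up to a factor $m^{\eps}$ and polylogarithmic factors, we obtain the same tradeoff for $\sum_i g(f_i)$ whenever $g$ has polynomial-size branching programs. Thus $F_0$, $F_\infty$ and the $\ell_1$ norm can be verified exactly at cost $m^{2/3+\eps}$, for streams of any length with polynomially large frequencies of either sign. For such frequencies, we also obtain cost $m^{1-\Omega(1)}$ for an \emph{arbitrary} $g$ whose values have $m^{1-\Omega(1)}$ bits. This covers $F_k$ for every $k\le m^{1-\Omega(1)}$, which is the whole range in which a polynomial saving is possible. The main tool is a checksum that can be carried through many multiplications without any growth in degree.
\end{abstract}

\section{Introduction}

A bank streams its transactions to a cloud provider and keeps almost nothing itself. Later it asks for the largest balance, or for the number of overdrawn accounts, and it wants a proof that the reply is right. The \emph{annotated data stream} model \cite{CCMT} describes this situation. A verifier $V$ reads the stream once in small space, and a prover $P$ adds an annotation meant to convince her of the answer.

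Only a tiny part of the $n$ possible account numbers is ever in use. Costs should therefore depend on the \emph{sparsity} $m$, the number of items whose final frequency $f_i$ is non-zero. Chakrabarti, Cormode, Goyal and Thaler achieved this for the moments $F_k=\sum_i f_i^k$. Ignoring logarithms, their main theorem \cite[Theorem 5.1]{CCGT} gives annotation $k^2mc_v^{-1/2}$ and space $kc_v$ for every $c_v>1$, provided frequencies stay non-negative. Both costs are $m^{2/3}$ at the balanced point for fixed $k$.

That theorem does not answer the bank's questions. Comparing a balance with a threshold is a function of very high degree, and degree is what such schemes pay for. The usual remedy is to list the items of large frequency and interpolate on the others. It gives nothing when all $m$ frequencies are large.

In this paper we show that low degree is unnecessary. We extend the tradeoff $mc_v^{-1/2}$, with an arbitrarily small loss in the exponent, to every function of the frequencies that has small branching programs. We also show that $F_k$ admits a polynomial saving until its value is too long to write down.

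\subsection{Related Work}

The sum-check schemes of \cite{CCMT}, which build on the protocol of Aaronson and Wigderson \cite{AW}, verify fixed moments at cost about $n^{1/2}$. For a general \emph{frequency-based function} $\sum_i g(f_i)$, the schemes of \cite{CCMT} and of Ghosh \cite{Ghosh} cost about $n^{2/3}$ under the assumption $\|f\|_1=O(n)$. The sparse version in \cite[Section 5.4]{CCGT} costs about $N^{3/4}$ for $N$ unit updates. For moments with negative frequencies, \cite[Section 7]{CCGT} either pays for every item ever touched or uses public coins. Gur and Raz \cite{GR} use public coins to verify distinct elements at cost about $n^{1/2}$. We know of no published scheme of cost $m^{1-\Omega(1)}$ for exact $F_\infty$ or $\ell_1$ with arbitrary polynomially bounded frequencies, even when $m=n$. Table~\ref{tab} gives a comparison.

Several of our ingredients come from elsewhere. Reingold, Rothblum and Rothblum \cite{RRR16,RRR18} use checksums in interactive proofs to force a cheating prover to lie in many places. Dvir \cite{Dvir} observed that a good code can be generated by a sparse matrix plus a matrix of low rank. Our digest trees are linear analogues of Merkle trees \cite{Merkle}, and testing them along a path resembles the nested codes of Kumar and Mon \cite{KM}. Lemma~\ref{lem:compress} is a transposed form of the subfield method for polynomial evaluation of Bhargava, Ghosh, Kumar and Mohapatra \cite{BGKM}, which follows Kedlaya and Umans \cite{KU}. We also use the tensor test of \cite{ALMSS} and modulus-amplifying polynomials as in \cite{BT}.

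\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l|l}
Function & Balanced cost & Restriction & Source\\ \hline
$F_k$ & $k^{5/3}m^{2/3}$ & non-negative frequencies & \cite{CCGT}\\
frequency-based & $N^{3/4}$ & non-negative, $N$ unit updates & \cite{CCGT}\\
frequency-based & $n^{2/3}$ & $\|f\|_1=O(n)$ & \cite{CCMT,Ghosh}\\ \hline
frequency-based, $F_\infty$ & $m^{2/3+\eps}$ & small branching programs & Theorem~\ref{thm:main}\\
frequency-based & $m^{1-\Omega(\eps^2)}$ & values of $m^{1-\eps}$ bits & Theorem~\ref{thm:any}\\
$F_k$ & $m^{1-\Omega(\eps^2)}$ & $k\le m^{1-\eps}$ & Corollary~\ref{cor:fk}
\end{tabular}
\caption{Costs when $n$ and the frequencies are polynomial in $m$, omitting logarithms. The last three rows allow negative frequencies and any stream length.}
\label{tab}
\end{table}

\subsection{Overview of Results and Techniques}

\textbf{Section~\ref{sec:main}} states our two theorems and derives them from a dense problem, \cc. Here about $m$ cells each hold a few counters, and we must count the cells accepted by a branching program. The reduction hashes items to cells. Negative frequencies can disguise an overloaded cell, and we expose such cells by changing the hash function one bit at a time.

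\medskip\noindent
\textbf{Sections~\ref{sec:trees} and \ref{sec:cell}} solve \cc\ and contain the main technical work. There are three ideas.

\begin{enumerate}[itemsep=2pt]
\item A branching program can read a counter through its residues modulo small primes. One step of the program multiplies the indicator vector $u$ of the cells at some node by the outcome of a residue test. The test is a low-degree polynomial in the counter, modulo a prime power. The vector $u$ may have enormous degree, so $V$ accesses it only through a sample of cells and a checksum supplied by $P$.

\item A tree of digests lets $V$ verify such products. With a checksum of about $m/s$ numbers and a $1/b$ fraction of the cells, she needs a certificate of length about $sb$. Choosing $s=\sqrt{m/b}$ and $b=m/c_v$ gives the tradeoff.

\item The same test certifies the checksum of the product, so the process can continue. This requires detecting any number of wrong checksum entries with one short certificate. We build the checksum recursively, so that every error pattern has a scale at which its errors are few enough to isolate and numerous enough to sample.
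\end{enumerate}

\section{Models, Notation, and Terminology}\label{sec:models}

\paragraph{Streams.}
A stream consists of updates $(i,\delta)\in[n]\times\Z$, and $f_i$ is the sum of the updates to item $i$. We use the non-strict turnstile model, in which $f_i$ may be negative. We are given $m\le n$ and $\Delta\ge1$, and are promised that the final vector $f$ has at most $m$ non-zero entries, all in $[-\Delta,\Delta]$. The stream length and the intermediate vectors are unrestricted.

Let $w=\lceil\log_2(n\Delta)\rceil$. The notation $\tO$ hides a factor $w^{O(1)}$, whose exponent may depend on parameters declared constant. We assume that $m$, and hence $w$, exceeds a suitable constant.

\paragraph{Schemes.}
A \emph{$(c_a,c_v)$-scheme} uses $O(c_a)$ bits of annotation and $O(c_v)$ bits of verifier memory. After the stream, $V$ outputs a value or rejects. With the honest prover she must output the right value with probability at least $2/3$. For every annotation, she may output a wrong value with probability at most $1/3$. Her coins are private. The scheme is \emph{online} if the annotation never depends on future updates.

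In our schemes $P$ sends a random hash function before the stream and everything else after it. Running time is not charged. Neither are fixed tables, such as the description of $g$ or the maps of Lemma~\ref{lem:isolate}, so the schemes are non-uniform.

We use two standard consequences of fingerprinting. First, $P$ can replay $f$ with annotation $\tO(m)$, and $V$ can check the replay in space $\tO(1)$. Second, $V$ can test a fixed system of $2^{O(w)}$ linear equations in the annotation in space $\tO(1)$, by evaluating a random combination of them. This works over $\Z$ or a finite field when all numbers have $\tO(1)$ bits, and it detects a violation with probability at least $1/2$.

\paragraph{Functions.}
Let $g:\{-\Delta,\dots,\Delta\}\to\Z$ satisfy $g(0)=0$, and put $F_g=\sum_i g(f_i)$. (Another value at zero only adds a multiple of $n-F_0$.) Let $|g|$ be the total size of branching programs that compute the bits of $g(x)$, in two's complement, from the bits of $x$. In particular, $|g|=\tO(1)$ if $g$ has bounded fan-in circuits of size $w^{O(1)}$ and depth $O(\log w)$. Comparison, absolute value, division and powers up to $w^{O(1)}$ are examples \cite{BCH}.

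\paragraph{Isolation.}
Maps $\pi_1,\dots,\pi_D:[U]\to[K]$ are \emph{isolating} if, for every non-empty $I\subseteq[U]$ with $|I|\le K/256$, at least half of the pairs $(r,i)\in[D]\times I$ satisfy $\pi_r(i)\notin\pi_r(I\setminus\{i\})$. The following is the usual expander calculation.

\begin{lemma}\label{lem:isolate}
If $2^D\ge 2U$, then $D$ uniformly random maps fail to be isolating with probability at most $2U2^{-D}$.
\end{lemma}
\begin{proof}
Fix $I$ of size $t$ and reveal the $Dt$ values in turn. Each repeats an earlier value of the same map with conditional probability at most $1/256$. Failure on $I$ requires more than $Dt/4$ repeats, which has probability at most $2^{Dt}256^{-Dt/4}=2^{-Dt}$. Now sum $(U2^{-D})^t$ over $t\ge1$.
\end{proof}

\section{Online Schemes for Frequency-Based Functions}\label{sec:main}

\begin{theorem}\label{thm:main}
Fix $\eps>0$. For every $g$ and every $1\le c_v\le m$, there is an online
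\[
\big(\tO(|g|\,m^{1+\eps}c_v^{-1/2}),\ \tO(|g|\,c_v)\big)\text{-scheme}
\]
for $F_g$ in the non-strict turnstile model.
\end{theorem}

\begin{theorem}\label{thm:any}
Fix $0<\eps\le1$ and $c\ge1$, and let $n,\Delta\le m^c$. If the values of $g$ have $\tO(m^{1-\eps})$ bits, then $F_g$ has an online $(m^{1-\delta},m^{1-\delta})$-scheme in the non-strict turnstile model, where $\delta=\eps^2/(100c)$.
\end{theorem}

Both theorems rest on the following problem.

\begin{definition}
In \cc\ there are $M\le2^{O(w)}$ \emph{cells}, each with $\tO(1)$ integer counters. The stream adds integers to the counters, and every counter ends in $[-2^w,2^w]$. A \emph{property} is a Boolean function of the final counters of a cell. For each property in a given list, we must count the cells that have it.
\end{definition}

\begin{lemma}\label{lem:cell}
Fix positive integers $J,L,d$. Let $a\ge2$ be an integer, let $s=a^J$ and $b=a^L$, and suppose $sb\le M$.
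\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item Properties computed by branching programs of total size $S$ can be counted with annotation $\tO(Sa^2(M/s+sb))$ and space $\tO(a^2M/b+SaM/(sb))$.
\item Let $u$ be the vector of outputs of these programs on a cell. A further $\kappa$ properties, each of the form $G(u,\dots,u)$ for an integer $d$-linear form $G$, can be counted with additional annotation $\tO(\kappa s(ab)^d)$ and additional space $\tO(\kappa+a^d)$.
\end{enumerate}
Both errors are at most $1/10$. All annotation follows the stream, and the processing of the stream does not depend on the properties.
\end{lemma}

We prove Lemma~\ref{lem:cell} in Section~\ref{sec:cell}.

\subsection{From Sparse Streams to Cells}

Let $K=2^\mu$ be the least power of two that is at least $256m$, and put $T=20w\mu$. Let $\mathcal H$ be a $(w+1)$-wise independent family of maps $[n]\to\{0,1\}^\mu$ with $\log|\mathcal H|=O(w^2)$. By Lemma~\ref{lem:isolate} and a union bound, we can fix $D=O(w^2)$ maps $\pi_r$ such that $h\oplus\pi_1,\dots,h\oplus\pi_D$ are isolating for \emph{every} $h\in\mathcal H$.

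The prover begins by sending some $h\in\mathcal H$. For $r\in[D]$ and $0\le j\le\mu$, we form a \emph{table} $(r,j)$ of $K$ cells. It places item $i$ in cell $h(i)\oplus\pi_r^j(i)$, where $\pi_r^j(i)$ is $\pi_r(i)$ with all bits after the $j$th set to zero. There are $M=D(\mu+1)K=\tO(m)$ cells in total. The \emph{load} of a cell is the number of its items with non-zero frequency.

A cell has a counter for each of the first $T^2w$ primes $p$ and each residue $\rho$ modulo $p$. This counter holds the total frequency of the cell's items $i\equiv\rho\pmod p$. The \emph{selected} prime of the cell is the first one that maximizes the number of non-zero counters. The cell is \emph{crowded} if that maximum exceeds $w$.

Suppose a cell has load at most $T$. The product of the pairwise differences of its non-zero items is below $2^{T^2w}$, so one of the primes separates them all. The non-zero counters of the selected prime are then exactly the non-zero frequencies in the cell.

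\begin{lemma}\label{lem:load}
For a random $h$, all loads are at most $w$ with probability at least $99/100$. For every $h$, if no cell is crowded then all loads are at most $w$.
\end{lemma}
\begin{proof}
Each table uses a $(w+1)$-wise independent map. A given cell therefore has load above $w$ with probability at most $(m/K)^{w+1}\le256^{-w-1}$. There are $\tO(2^w)$ cells, which proves the first claim.

Now suppose no cell is crowded. Then every cell has load at most $w$ or is \emph{heavy}, meaning that its load exceeds $T$. Ignore items of frequency zero. For a fixed $r$, let $I_j$ be the set of items in heavy cells of table $(r,j)$.

Pair the cells that differ only in bit $j+1$. A pair holds the same items in tables $(r,j)$ and $(r,j+1)$. If it has no heavy cell in one of these tables, it holds at most $2w\le T$ items and has none in the other. In each remaining pair, $I_j$ and $I_{j+1}$ each omit at most $w$ items. There are at most $|I_j|/T$ such pairs, so
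\[
|I_j\mathbin\triangle I_{j+1}|\le 2w|I_j|/T=|I_j|/(10\mu).
\]
It follows that $|I_j|\le2|I_0|$ for all $j$, and that $|I_0\setminus I_\mu|\le|I_0|/5$.

The set $I_0$ does not depend on $r$. If it is non-empty, choose $r$ so that $h\oplus\pi_r$ sends at least half of its items to distinct cells. At least $0.3|I_0|$ of these items belong to $I_\mu$. Hence $|I_\mu|>0.3T|I_0|>2|I_0|$, a contradiction. So $I_0$ is empty, and then no table has a heavy cell.
\end{proof}

Once $V$ has verified that no cell is crowded, summing $g$ over the counters of all selected primes gives $D(\mu+1)F_g$. Here we extend $g$ by zero outside its domain.

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c_v\le m^{2\eps}$, replaying $f$ suffices. Otherwise we apply Lemma~\ref{lem:cell}(a). One property says that a cell is crowded. For each counter and each output bit of $g$, another says that the counter's prime is selected and that this bit of $g(\text{counter})$ is $1$. Finding the selected prime takes $O(\log w)$ bits of working memory, so $S=\tO(|g|)$. The resulting counts determine $F_g$.

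Take $a=\lceil m^{\eps/5}\rceil$. Let $b$ be the least power of $a$ that is at least $a^2m/c_v$, and let $s$ be the largest power of $a$ that is at most $\sqrt{m/b}$. Then $s\ge a$ and $sb\le m$, and the exponents $J,L$ are at most $5/\eps$. The space is $\tO(|g|c_v)$. The annotation bound follows from
\[
a^2(m/s+sb)\le2a^3\sqrt{mb}\le2a^{9/2}mc_v^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Take $d=\lceil8c/\eps\rceil\ge8$, $a=\lceil m^{\eps/(8d)}\rceil$, $s=a^{2d}$ and $b=a^3$. For $|x|\le\Delta$, the number $x+\Delta$ has $d$ digits in base $3a^d$. For each counter, digit position and digit value, use a program that checks that the counter's prime is selected, that the counter is in range, and that the digit has this value. Add a program for crowding. The total size is $S=\tO(a^d)$.

Each bit of $g$, on a selected counter, is a sum of products of $d$ digit indicators. We count these bits by Lemma~\ref{lem:cell}(b), with $\kappa=\tO(m^{1-\eps})$. The annotation is
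\[
\tO\big(m/a^{d-2}+a^{3d+5}+m^{1-\eps}a^{6d}\big)
=\tO\big(m/a+m^{\eps/2}+m^{1-\eps/4}\big)=\tO(m/a).
\]
The space is also $\tO(m/a)$. Finally, $\eps/(8d)\ge\eps^2/(72c)>\delta$, and $w=O(\log m)$.
\end{proof}

\subsection{Implications}

\begin{corollary}
For every fixed $\eps>0$, the exact values of $F_0$, $\sum_i|f_i|$ and $F_\infty=\max_i|f_i|$ have online $(\tO(m^{2/3+\eps}),\tO(m^{2/3}))$-schemes in the non-strict turnstile model.
\end{corollary}
\begin{proof}
The first two are cases of Theorem~\ref{thm:main}. For $F_\infty$, the prover announces a value $t\ge0$ after the stream. The verifier checks that no item has $|f_i|>t$ and, if $t>0$, that some item has $|f_i|=t$. Lemma~\ref{lem:cell} allows these properties to be chosen after the stream.
\end{proof}

\begin{corollary}\label{cor:fk}
Let $n\le m^c$ and $m\le\Delta\le m^c$ for a constant $c$. Then $F_k$ has a scheme of total cost $m^{1-\Omega(1)}$ if and only if $k\le m^{1-\Omega(1)}$.
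\end{corollary}
\begin{proof}
The values $x^k$ have $O(kw)$ bits, so Theorem~\ref{thm:any} gives one direction. The other is a counting argument. Put $t=\min(k,m)$. For $A\subseteq[t]$, let $f_i=i$ on $A$ and $f_i=0$ elsewhere. Since $i^k\ge2(i-1)^k$ for $i\le k$, these $2^t$ vectors have distinct moments. For some fixing of $V$'s coins, two thirds of these values can be output. The output is determined by her memory at the end of the stream and the annotation that follows. Hence $c_a+c_v=\Omega(t)$.
\end{proof}

Our concern is with high degree. For completeness we note that for moments of small order, Lemma~\ref{lem:load} and the classical sum-check already improve on the bound of \cite{CCGT}. The factor $m^\eps$ in Theorem~\ref{thm:main} therefore costs nothing in that case.

\begin{proposition}
For positive integers $k,x,y\le m$ with $xy\ge m$, the moment $F_k$ has an online $(\tO(k^2x),\tO(y+k))$-scheme in the non-strict turnstile model.
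\end{proposition}
\begin{proof}
The prover announces a value in $[-2^{kw},2^{kw}]$ and proves it modulo each of the first $20kw$ primes. The verifier checks one secret random prime $p$. A wrong value agrees with $F_k$ modulo at most $kw+1$ of them.

Lemma~\ref{lem:load} and its proof apply to $f\bmod p$, with counters in $\F_p$. Every $\F_p$-valued function of a cell is now a polynomial of degree $\tO(k)$. The sum-check scheme \cite[Proposition 4.1]{CCGT}, run over a large extension $\F$ of $\F_p$, thus sums the $k$th powers of the selected counters over one table at cost $(\tO(kx),\tO(y))$.

It remains to check that the polynomial $\psi$ indicating crowding vanishes on all cells. Assign distinct points of $\F$ to the cells, and divide the cells into $y$ sets of size $\tO(x)$. Let $A_j$ interpolate the counters on the $j$th set, and let $Z_j$ be the vanishing polynomial of that set. The $Z_j$ are coprime, so $\sum_j\psi(A_j)/Z_j$ is a polynomial exactly when no cell is crowded. Its degree is then $\tO(kx)$. The prover sends it, and $V$ tests it at a secret point, at which she has maintained every $A_j$. A false claim survives at no more than $M+\tO(kx)$ points, so $|\F|=2^{O(w)}$ suffices.
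\end{proof}

\section{Digest Trees}\label{sec:trees}

In this section $J$ and $\ell$ are constants, $\chi=\tO(1)$ is a prime, and $E=\tO(1)$ is a degree bound. The integers $a\ge2$ and $\beta\ge1$ are at most $2^{O(w)}$, and $s=a^J$.

\subsection{A Compression Step}

The next lemma replaces $a\beta$ evaluation points by about $\beta$ new ones. The replacement is sparse, and it respects products of low degree.

\begin{lemma}\label{lem:compress}
There are an integer $\beta'$ with $\beta\le\beta'=\tO(\beta)$, an extension of $\F_\chi$ of degree $\tO(1)$, and $a\beta$ distinct points $\zeta$ in it, with the following property over every field $\F$ containing that extension. There are vectors $\omega_\zeta\in\F^{\beta'}$, each with $\tO(\beta^{1/\ell})$ non-zero entries, and a linear map $R\mapsto\widehat R\in\F^{\beta'}$ on polynomials of degree less than $\beta$, such that
\begin{equation}\label{eq:push}
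\lambda(\zeta)\,\Phi(R(\zeta))=\sum_{x\in[\beta']}\omega_\zeta(x)\,\widehat\lambda(x)\,\Phi(\widehat R(x))
\end{equation}
whenever $\deg\lambda,\deg R<\beta$ and $\deg\Phi<E$.
\end{lemma}
\begin{proof}
Put $\eta=\lceil\beta^{1/\ell}\rceil$ and $e=\lceil\log_2(a\beta)\rceil$. Let $q$ be the least power of $\chi$ exceeding $E\ell\eta e$. Choose the points in $\F_{q^e}=\F_q(\theta)$, and identify $[\beta']$ with $\F_q^\ell$.

Writing exponents in base $\eta$ turns $R$ into an $\ell$-variate polynomial $R^\sharp$ of individual degree less than $\eta$, with $R(Z)=R^\sharp(Z,Z^\eta,\dots,Z^{\eta^{\ell-1}})$. Let $\widehat R$ list the values of $R^\sharp$ on $\F_q^\ell$.

For each $\zeta$, choose a curve $\gamma\in\F_q[t]^\ell$ of degree less than $e$ with $\gamma(\theta)=(\zeta,\zeta^\eta,\dots,\zeta^{\eta^{\ell-1}})$. The restriction of $\lambda^\sharp\Phi(R^\sharp)$ to $\gamma$ has degree less than $q$. Lagrange interpolation expresses its value at $\theta$ as a fixed linear combination of its values at $t\in\F_q$. Placing the coefficients at the points $\gamma(t)$ defines $\omega_\zeta$, which has at most $q$ non-zero entries.
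\end{proof}

\subsection{Trees and Probes}

Apply Lemma~\ref{lem:compress} $J$ times. This gives lengths $\beta=\beta_0\le\dots\le\beta_J=\tO(\beta)$ and, for each $j<J$, points $\zeta^j_{c,x}$ indexed by $(c,x)\in[a]\times[\beta_j]$. Work in a common field $\F$ with $|\F|\ge2E\beta_J$ and $\log|\F|=\tO(1)$. Also choose distinct points $\zeta^J_{1,x}\in\F$ for $x\in[\beta_J]$.

Cut a vector $u\in\F^{s\beta}$ into $s$ blocks of length $\beta$, and place them at the leaves of a complete $a$-ary tree of height $J$. Write $\nu c$ for child number $c$ of node $\nu$. The \emph{digest} of a leaf is its block. The digest of a node $\nu$ of height $j+1$ is
\begin{equation}\label{eq:digest}
\sigma_\nu=\sum_{c,x}\sigma_{\nu c}(x)\,\omega_{\zeta^j_{c,x}}\in\F^{\beta_{j+1}}.
\end{equation}
A coordinate of $u$ contributes to at most $Q=\tO(\beta^{J/\ell})$ digest entries at each height. The \emph{root polynomial} $A_u$ has degree less than $\beta_J$ and interpolates the root digest on the points $\zeta^J_{1,x}$.

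A \emph{probe} consists of a uniform $z\in\F$ and, for each $j<J$, $a$ independent uniform pairs $(c,x)\in[a]\times[\beta_j]$. For each such pair it \emph{reads} $\sigma_{\nu c}(x)$ at every node $\nu$ of height $j+1$. A coordinate of $u$ is \emph{sampled} if it contributes to an entry that is read. This has probability at most $JQ/\beta$, so at most $JQs$ coordinates are sampled in expectation. The \emph{tag} of $u$ is $A_u(z)$.

The use of probes rests on one observation.
\begin{quote}
$(*)$ If a non-zero vector $\xi$ on $[a]\times[\beta_j]$ satisfies $\sum_{c,x}\xi(c,x)\lambda(\zeta^j_{c,x})=0$ for all $\lambda$ of degree less than $\beta_j$, then a probe meets its support with probability at least $1/2$.
\end{quote}
Indeed, by the Vandermonde determinant the support has more than $\beta_j$ elements. The probe misses it with probability at most $(1-1/a)^a$.

\subsection{Two Tests}

Below, operations on vectors act coordinatewise, and certificates are read in one pass.

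\begin{lemma}[Product test]\label{lem:product}
Let $u_y,v_y\in\F^{s\beta}$ for $y$ in a finite set $Y$, and let $\deg\Phi<E$. The vector $\sum_y\Phi(v_y)u_y$ has a certificate of $\tO(as\beta)$ bits that contains it. There is a test that always accepts this certificate, and rejects any string claiming another vector with probability at least $1/2$. The test uses one probe, workspace $\tO(a)$, and the following data for each $y$: the tag of $u_y$, the sampled coordinates of $u_y$, and $O(as)$ linear functions of $v_y$ determined by the probe.
\end{lemma}
\begin{proof}
The certificate has one part for each leaf. Fix a leaf, with path $\nu_0,\dots,\nu_J$ to the root. Let $\nu_j$ be child number $c_j$ of its parent, and put $c_J=1$.

Let $v_y^0$ be the block of $v_y$ at this leaf. Inductively, let $R_y^j$ be the polynomial of degree less than $\beta_j$ with $R_y^j(\zeta^j_{c_j,x})=v_y^j(x)$, and for $j<J$ put $v_y^{j+1}=\widehat{R_y^j}$. All of these depend linearly on $v_y$. Write $\sigma^y$ for the digests of $u_y$. This part of the certificate consists of the arrays
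\[
\Gamma^j(c,x)=\sum_y\Phi\big(R_y^j(\zeta^j_{c,x})\big)\,\sigma^y_{\nu_{j+1}c}(x)\qquad(0\le j<J)
\]
and the polynomial $\Gamma^J=\sum_y\Phi(R_y^J)A_{u_y}$, of degree less than $E\beta_J$. It has $\tO(a\beta)$ bits, and $\Gamma^0(c_0,\cdot)$ is the required block of the answer.

Write $\Gamma^J(1,x)$ for the value of $\Gamma^J$ at $\zeta^J_{1,x}$. By \eqref{eq:push} and \eqref{eq:digest}, for every $j<J$ and every $\lambda$ of degree less than $\beta_j$,
\begin{equation}\label{eq:link}
\sum_{c,x}\lambda(\zeta^j_{c,x})\Gamma^j(c,x)
=\sum_{x'}\widehat\lambda(x')\sum_y\Phi\big(v_y^{j+1}(x')\big)\sigma^y_{\nu_{j+1}}(x')
=\sum_{x'}\widehat\lambda(x')\,\Gamma^{j+1}(c_{j+1},x').
\end{equation}
The equality of the outer expressions is a fixed linear system in the certificate, and the test fingerprints it. The test also compares each $\Gamma^j$ with its true value at the probed pairs, and $\Gamma^J$ with its true value at $z$. This takes the entries read by the probe, the tags, and $aJ+1$ values of the polynomials $R_y^j$ for each $y$ and each leaf.

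Suppose the claimed vector is wrong at this leaf. If the linear system is violated, the fingerprint detects it with probability at least $1/2$. Otherwise let $j$ be the largest index for which $\Gamma^j$ is wrong. If $j=J$, the comparison at $z$ fails with probability at least $1/2$. If $j<J$, then \eqref{eq:link} shows that the error in $\Gamma^j$ satisfies the hypothesis of $(*)$.
\end{proof}

The second test is more expensive, but needs only tags and samples for all of its factors. We use it only for Lemma~\ref{lem:cell}(b).

\begin{lemma}[Tensor test]\label{lem:tensor}
Fix $d$. Let $u_y\in(\F^S)^{s\beta}$ for $y\in Y$, and let $G$ be a $d$-linear form on $\F^S$. The vector $\sum_yG(u_y,\dots,u_y)$ has a certificate of $\tO(s(a\beta)^d)$ bits that contains it. There is a test that always accepts this certificate, and rejects any string claiming another vector with probability at least $2^{-d}$. It uses workspace $\tO(a^d+S)$, and the tags and sampled coordinates of the $u_y$ for $d$ independent probes.
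\end{lemma}
\begin{proof}
Fix a leaf. Its \emph{path vector} lists its block, followed by the digests of all siblings of $\nu_0,\dots,\nu_{J-1}$. This has length $H=\tO(a\beta)$. Through \eqref{eq:digest}, an arbitrary $\xi\in\F^H$ determines digests along the whole path. A probe thus defines $aJ+1$ linear functionals of $\xi$: the entries read among the path's nodes and their siblings, and the tag.

If $\xi\ne0$, one of these is non-zero with probability at least $1/2$. If the root digest is non-zero, this follows from the tag. Otherwise take the highest family of siblings with a non-zero digest. Their parent has digest zero, so \eqref{eq:push} with $\Phi=1$ lets us apply $(*)$.

Let $\xi_y\in(\F^S)^H$ be the path vector of $u_y$. For each leaf the certificate gives the tensor
\[
\Theta(t_1,\dots,t_d)=\sum_yG\big(\xi_y(t_1),\dots,\xi_y(t_d)\big).
\]
Its first $\beta$ diagonal entries form the required block. The test contracts $\Theta$ with each choice of one functional from each probe. By multilinearity, it can compute the true contractions from the tags and samples, and it compares the two. A non-zero error tensor has a non-zero fiber in its first index, so some functional of the first probe leaves it non-zero with probability at least $1/2$. Repeating this for each index gives $2^{-d}$.
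\end{proof}

\section{A Scheme for CellCount: Proof of Lemma~\ref{lem:cell}}\label{sec:cell}

\subsection{Wires}

A counter is determined by its residues modulo the first $w+2$ primes. Recovering its bits takes table lookups, an iterated addition and a division. These have circuits of depth $O(\log w)$ \cite{BCH}, and hence branching programs of size $\tO(1)$. After enlarging our programs to size $\tO(S)$, we may therefore assume that each inner node tests whether some counter $v$ satisfies $v\equiv\rho\pmod p$, for a prime $p=\tO(1)$ and $0\le\rho<p$.

To each node and each edge of the programs we associate a \emph{wire}: the indicator vector of the cells whose computation uses it. We add one dummy cell, whose counters and wires are all zero, for use as padding. If a node has wire $u$, then its yes-edge has wire
\[
u'=u\cdot\mathbf 1[v\equiv\rho\bmod p].
\]
Call these the \emph{product wires}, and order them topologically. The wires of start nodes are known in advance. Every other wire is a fixed linear combination of start wires and earlier product wires.

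For the test above, define the integer polynomial
\[
\Phi(v)=\big(1-(v-\rho)^{w^2(p-1)}\big)^{w^2}.
\]
By Fermat's little theorem,
\begin{equation}\label{eq:amp}
\Phi(v)\,u\equiv u'\pmod{p^{w^2}}.
\end{equation}
Let $E=\tO(1)$ exceed the degrees of all possible $\Phi$. Choose $B\ge 2^{w^2}$, with $\log B=\tO(1)$, so that $B\ge2^{w^2}|\Phi(v)|$ for all of them and all $|v|\le2^w$. Let $\mathcal X$ be a set of $\tO(1)$ primes, each $\tO(1)$, whose product exceeds $2B$.

We use digest trees for every $\chi\in\mathcal X$ and every block length $\beta\in\{a,a^2,\dots,b\}$. Take $\ell=JL^2$. Then all these trees have a common sparsity bound $Q$ with $Q^L=\tO(a)$.

\subsection{Checksums}

A \emph{segment of level $i$} is a list of $sa^i$ cells, with repetitions allowed. It divides into $a^i$ consecutive \emph{runs} of length $s$. Split the $M$ cells into $\lceil M/(sb)\rceil$ segments of level $L$, padding the last one. We now give each segment of level $i\ge1$ a list of children of level $i-1$. The same pattern of positions is used for all segments of a level.

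Put $\beta=a^i$, and consider the root digest of a wire restricted to the segment, in one characteristic $\chi$. It has $\tO(\beta)$ entries, and each position contributes to at most $Q$ of them. Expand the coefficients in a basis over $\F_\chi$ and then in binary. Each entry becomes a fixed linear combination of $\tO(1)$ sums of the wire over sets of positions. Over all $\chi$, there are $\tO(\beta)$ such sets, of total size $\tO(Qs\beta)$.

Cut these sets into pieces of size at most $s$, and pad each piece to a run. Add the segment's own $\beta$ runs. This gives $\tO(Q\beta)$ runs, which we arrange, with further padding, into $\tO(aQ)$ children of level $i-1$.

Let $C_i$ be the total number of segments of level $i$. Since $Q^L=\tO(a)$,
\begin{equation}\label{eq:count}
C_i=\tO\big(aM/(sa^i)\big).
\end{equation}
In particular $C_i\le2^{O(w)}<2^{w^2}$.

The \emph{checksum} of a wire lists its integer sum over every segment of level $0$. For a segment $y$ of level $i$, write $u_y$ for the restriction of $u$ to $y$. The checksum entries of the descendants of $y$ form the vector $\Sigma_iu_y$, where the integer matrix $\Sigma_i$ depends only on $i$.

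By induction on $i$, the vector $\Sigma_iu_y$ linearly determines the sums over the runs of $y$. For $i\ge1$ it therefore determines the sums over the runs of the children, and hence all root digests of $u_y$. So $V$ can accumulate any chosen tags, as well as the total of the wire over all cells, while a checksum streams past.

\subsection{Details of the Scheme}

Put $\tau_i=b/a^i$. For each $1\le i\le L$, fix $O(w)$ isolating maps from the segments of level $i$ to $[256a\tau_i]$. A \emph{group} of level $i$ is the preimage of one value under one map. There are $\tO(a\tau_i)$ groups, and a random one contains a given segment with probability $1/(256a\tau_i)$.

\paragraph{The annotation.}
For each product wire $u'$ in order, with $u,v,p,\Phi$ as above, $P$ sends the following.
\begin{enumerate}[itemsep=2pt]
\item The checksum of $u'$.
\item For every level $i\ge1$ and every group $Y$ of that level, the integer vector
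\[
\Psi_Y=\sum_{y\in Y}\Phi(v_y)u_y\in[-B,B]^{sa^i},
\]
together with its certificate from Lemma~\ref{lem:product} in each characteristic $\chi\in\mathcal X$.
\end{enumerate}
By \eqref{eq:amp} and $|Y|<2^{w^2}$, reducing the entries of $\Psi_Y$ modulo $p^{w^2}$ gives exactly $\sum_{y\in Y}u'_y$.

\paragraph{Reading the stream.}
The verifier runs $O(a)$ independent trials. In each trial she selects every segment of level $0$ with probability $1/b$. For each $i\ge1$ she picks a random group $Y_i$ and, independently, a probe in each characteristic.

She maintains the counters of the cells in the selected segments, and of the cells sampled by the probes within the segments of each $Y_i$. Counters are kept modulo $2^{w+2}$, which determines their final values. For each segment of $Y_i$ and each counter, she also maintains the linear functions required by Lemma~\ref{lem:product}. None of this depends on the programs.

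\paragraph{Reading the annotation.}
She can evaluate every wire on the cells that she has stored. For the segments of the $Y_i$, she obtains the tags of product wires from the claimed checksums, and the tags of other wires by linearity. She rejects numbers that are out of range. For each product wire she makes three checks.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item The claimed checksum is right on each selected segment of level $0$.
\item For each $i\ge1$, the claimed $\Psi_{Y_i}$ agrees modulo every $\chi$ with the corresponding certificate, and these certificates pass the product test.
\item For each $i\ge1$, the vector $\Sigma_i(\Psi_{Y_i}\bmod p^{w^2})$ equals the sum, over $y\in Y_i$, of the claimed values of $\Sigma_iu'_y$.
\end{enumerate}
The agreements in (ii) and the equations in (iii) are tested by fingerprints. If all trials pass, she outputs the totals of the accepting wires, computed from the checksums. The honest annotation passes every check.

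\paragraph{Proof of soundness.}
Fix an annotation. If all checksums are right, so is the output. Otherwise consider the first product wire $u'$ with a wrong checksum. All tags of its factor $u$ are right.

Call a segment \emph{bad} if the claimed checksum of $u'$ is wrong at one of its descendants of level $0$. Let $\phi_i$ count the bad segments of level $i$. Then $\phi_0\ge\phi_1\ge\dots\ge\phi_L\ge1=\tau_L$. Let $i$ be the least index with $\phi_i\ge\tau_i$. If $i=0$, then $\phi_0\ge b$, and (i) fails with probability at least $1/2$. Otherwise
\[
\tau_i\le\phi_i\le\phi_{i-1}<\tau_{i-1}=a\tau_i.
\]
By isolation, $Y_i$ contains exactly one bad segment with probability at least $\phi_i/(512a\tau_i)\ge1/(512a)$.

Condition on such a group. The sum of its claimed checksums differs from $\Sigma_i\sum_{y\in Y_i}u'_y$. So either the equation in (iii) is false, or the claimed $\Psi_{Y_i}$ is wrong. In the second case it is wrong modulo some $\chi\in\mathcal X$. Then either it disagrees with its certificate, or that certificate claims a wrong vector. The probes and fingerprints are independent of $Y_i$, so in every case $V$ rejects with probability at least $1/2$.

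A trial thus rejects with probability at least $1/(1024a)$, and $O(a)$ trials reduce the soundness error to $1/10$.

\paragraph{Analysis of costs.}
There are $\tO(S)$ product wires. Each checksum has $\tO(C_0)=\tO(aM/s)$ bits. At level $i$, the certificates for one wire take
\[
\tO(a\tau_i)\cdot\tO(a\cdot sa^i)=\tO(a^2sb)
\]
bits. This gives the stated annotation length.

In one trial, the selected segments of level $0$ contain $sC_0/b=\tO(aM/b)$ cells in expectation. By \eqref{eq:count}, the group $Y_i$ has expected size $\tO(M/(sb))$. Each of its segments needs expected space $\tO(Qs+as)=\tO(as)$ for samples and linear functions, and $\tO(S)$ for tags. Over all trials, the expected space is $\tO(a^2M/b+SaM/(sb))$. The space depends only on $V$'s coins. She rejects if the stored cells or the chosen groups exceed their expected total size by a large constant factor. By Markov's inequality, this adds completeness error at most $1/20$. Part (a) follows.

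\paragraph{Forms of degree $d$.}
For part (b), let $Y$ be the set of all segments of level $L$. For each form $G$ and each $\chi$, the prover appends the certificate of Lemma~\ref{lem:tensor} for the output wires. The sum of the certified vector is the desired count modulo $\chi$, and $V$ recovers the count by Chinese remaindering.

She prepares $O(d2^d)$ further probes in each characteristic and uses them for all forms. They take expected space $\tO(QM/b+SM/(sb))$, which she caps as before. If a checksum is wrong, she rejects by the argument above. Otherwise all tags are right, so a wrong count requires a certificate claiming a wrong vector. Then $O(2^d)$ repetitions of the tensor test reject with probability at least $9/10$. The certificates have $\tO(\kappa s(ab)^d)$ bits, and the counts and contractions take space $\tO(\kappa+a^d)$. This proves Lemma~\ref{lem:cell}.\qed

\section{Conclusion}

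The tradeoff that \cite{CCGT} established for fixed moments holds, up to $m^\eps$, for every frequency-based function with small branching programs. It needs no bound on the stream length and no restriction on signs. For polynomially bounded frequencies, moments of every order $k\le m^{1-\Omega(1)}$ admit a polynomial saving.

We have not determined the optimal exponents. The known lower bound for functions such as $F_\infty$ is $c_ac_v=\Omega(m)$ \cite{CCMT}, so their balanced cost with large frequencies lies between $m^{1/2}$ and $m^{2/3+\eps}$. Our scheme loses because each of the $s$ leaves of a digest tree needs its own certificate. We also do not know whether Theorem~\ref{thm:main} extends from branching programs to circuits, or whether the saving in Theorem~\ref{thm:any} can be made linear in $\eps$ and independent of $c$.

\end{document}
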